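\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\S{{\mathbb S}}
\def\E{{\mathbb E}}
\def\A{{\mathcal A}}
\def\T{{\mathcal T}}
\def\P{{\mathcal P}}
\def\Q{{\mathcal Q}}
\def\O{{\mathcal O}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\p{\partial}
\def\tilde{\widetilde}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Random admittance beyond the Born approximation]{Inverse acoustic scattering in half-space with a random admittance beyond the Born approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
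We consider point source scattering from a plane with the boundary condition $\p_3u+ik\beta u=0$. The admittance $\beta$ is a smooth function of a rough Gaussian field. It is neither small nor dependent on the frequency, and multiple scattering survives in the high frequency limit. We prove that the frequency average of the intensity scattered by a single realization converges almost surely, for every order of roughness, and we compute the limit. The limit is random and depends non-linearly on the realization. We then characterize the information in the backscattering limit on an arbitrarily small open set. It consists of the whole anisotropic local strength, together with the realization of $\beta$ up to complex conjugation where the strength is non-zero. In particular, the null space known from the weak scattering regime disappears.
\end{abstract}

\maketitle

\section{Introduction}

We consider a time-harmonic sound wave above a flat ground whose material properties vary at random. The field $u=u(x;y,k)$ of a point source at $y\in\R^3_+=\R^2\times(0,\infty)$ is the outgoing solution of
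\begin{equation}\label{eq:helm}
(\Delta+k^2)u=-\delta_y\quad\text{in }\R^3_+
\end{equation}
with the boundary condition
\begin{equation}\label{eq:bc}
\frac{\p u}{\p x_3}+ik\beta u=0\quad\text{on }\{x_3=0\}.
\end{equation}
The admittance has the form $\beta(z)=B(\lambda(z))$, $z\in\R^2$. Here $B$ is a deterministic material law, and $\lambda$ is one realization of a compactly supported Gaussian field with a pseudodifferential covariance. We ask the following question: \emph{if the intensity of the backscattered wave is averaged over the wave number $k$, what does the result reveal about the ground?}

This problem was introduced by Helin, Lassas and P\"aiv\"arinta \cite{HLP}. They motivate it by \eqref{eq:bc}, but their theorems concern the Robin coefficient $k^{-p}\lambda$ with $p>\epsilon+\frac12$, where $\epsilon$ is the H\"older order of $\lambda$. The acoustic condition \eqref{eq:bc} corresponds to $p=-1$. In the range of \cite{HLP} the first Born term dominates, and the averaged intensity is a deterministic linear transform of the principal symbol of the covariance. This transform has an infinite-dimensional null space. For instance, a symbol given by a symmetric $2\times2$ matrix field is recovered in \cite{HLP} provided that one entry is known beforehand.

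For $p=-1$ the higher Born terms carry no decaying factor, and we show that the answer changes in kind. Theorem \ref{thm:data} gives the almost sure limit of the averaged intensity for every $\epsilon>0$. The wavelength-scale part of $\lambda$ scatters once and averages out. The longer scales act to all orders and remain in the limit through a local reflection factor. Thus the data are not statistically stable. Theorem \ref{thm:main} shows that this is an advantage: the same phaseless data now determine the entire anisotropy, and also the realization of $\beta$ up to conjugation, even if $B$ is unknown. The results apply directly to absorbing boundaries and to lossless boundaries without surface waves. Lossless boundaries with surface waves are treated by limiting absorption.

Recovery of a covariance symbol from one realization goes back to Lassas, P\"aiv\"arinta and Saksman \cite{LPS}, whose frequency averaging we use. It was developed for potentials by Caro, Helin and Lassas \cite{CHL}, and for other wave equations in, e.g., \cite{LLW,LW}; see \cite{Ca} for a recent overview. The scattering results in these works rest on showing that the higher Born terms are negligible. Li and Wang \cite{LW} point out that this approach does not apply to random media, for which the series diverges at high frequencies. For the deterministic forward problem with an impedance plane we refer to \cite{CW,Wa}.

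Our limit formula is a rigorous counterpart of the two-scale heuristics of rough surface scattering \cite{BF}. We prove it without any expansion in $\lambda$, by conditioning on the low frequencies of the underlying white noise. The conditional mean of the scattered field is negligible because the noise is translation invariant. The fluctuation is controlled by the Gaussian Poincar\'e inequality, a device borrowed from stochastic homogenization \cite{GO}. For the inverse problem we combine the uniqueness theorem of M.~Riesz for potentials \cite{Ri}, Bony's paralinearization \cite{Bo} and quadratic variations of Gaussian fields \cite{IL}.

Section \ref{sec:statement} states the results, and Section \ref{sec:field} collects the properties of the random field. In Section \ref{sec:forward} we solve the forward problem and approximate the total field. Multiple scattering is analysed in Section \ref{sec:multiple} and the convergence of the measurement in Section \ref{sec:convergence}. The inverse problem is solved in Section \ref{sec:recover}.

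\section{Statement of the result}\label{sec:statement}

We identify the boundary with $\R^2$ and write $x=(x',x_3)$, $\xi^0=\xi/|\xi|$ and $D_z=-i\nabla_z$. The bracket $\langle f,g\rangle=\int fg\,dz$ is bilinear. Let $D\subset\R^2$ be bounded, open and convex, and let $\epsilon>0$. The random field is described as follows.
\begin{itemize}
\item[(A1)] $\lambda=\lambda_0+\A W$. Here $\lambda_0\in C_0^\infty(D)$ is real, $W$ is an $\R^L$-valued white noise on $\R^2$, and $\A=\sigma(z,D_z)$ is a row of $L$ classical pseudodifferential operators of order $-1-\epsilon$. The symbol satisfies $\sigma(z,-\xi)=\overline{\sigma(z,\xi)}$ and vanishes for $z$ outside a compact subset of $D$.
\end{itemize}
The covariance $\A\A^*$ has principal symbol $b(z,\xi^0)|\xi|^{-2-2\epsilon}$, where $b\ge0$ is smooth and even in $\xi^0$. As in \cite{HLP}, we call $b$ the \emph{anisotropic local strength} of $\lambda$. For example, real vector fields $a_l\in C_0^\infty(D;\R^2)$ give
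\begin{equation}\label{eq:quad}
\lambda=\sum_l a_l\cdot\nabla(1-\Delta)^{-1-\epsilon/2}W_l,\qquad b(z,\theta)=\theta\cdot\Big(\sum_l a_la_l^\top\Big)\theta .
\end{equation}

The material law is assumed to be passive:
\begin{itemize}
\item[(A2)] $B\in C^\infty(\R;\C)$, $\re B\ge0$, $B'$ has no zeros, and $|B^{(j)}(t)|\le C_je^{C_j|t|}$ for all $j\ge0$.
\end{itemize}
We put $\beta=B(\lambda)$ and $\beta_0=B(0)$, and define the local strength of $\beta$ by
\[
b_\beta(z,\theta)=|B'(\lambda(z))|^2\,b(z,\theta).
\]
The next condition excludes undamped surface waves.
\begin{itemize}
\item[(A3)] There are $\vartheta\in[0,\pi/2]$ and $C>0$ such that $\re(e^{-i\vartheta}B(t))\ge C^{-1}e^{-C|t|}$ for all $t$.
\end{itemize}
It holds for the absorbing law $B(t)=a-it$ with $a>0$, and for the lossless log-normal law $B(t)=ie^t$. It fails for $B(t)=-it$, which gives the Robin coefficient $k\lambda$ on a rigid plane. However, $B+1/l$ satisfies (A3) for every passive $B$ and $l\ge1$.

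Let $u_0$ be the solution for the constant admittance $\beta_0$, and let $u_s=u-u_0$ be the scattered field.

\begin{definition}\label{def:m}
If {\rm(A3)} holds, the measurement is
\[
m(x,y)=\lim_{K\to\infty}\frac1{K-1}\int_1^Kk^{2\epsilon}|u_s(x;y,k)|^2\,dk .
\]
Otherwise $m(x,y)$ is the limit, as $l\to\infty$, of the measurements for the laws $B+1/l$. The backscattering measurement is $n(x)=m(x,x)$.
\end{definition}

The weight is that of \cite{HLP} at $p=-1$. For $z\in\R^2$ we write
\[
\rho_x(z)=|x-(z,0)|,\qquad\mu_x(z)=x_3/\rho_x(z),\qquad\phi=\rho_x+\rho_y .
\]

\begin{theorem}\label{thm:data}
Assume {\rm(A1)} and {\rm(A2)}. Let $x,y\in\R^3_+$ be such that the segment $[x',y']$ does not meet $\overline D$. Then almost surely the measurement exists and
\begin{equation}\label{eq:m}
m(x,y)=\frac1{16\pi^4}\int_D\frac{b_\beta(z,(\nabla\phi)^0)}{|\nabla\phi|^{2+2\epsilon}\rho_x^2\rho_y^2}
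\left|\frac{\mu_x}{\mu_x+\beta(z)}\right|^2\left|\frac{\mu_y}{\mu_y+\beta(z)}\right|^2dz .
\end{equation}
In particular, for $x'\notin\overline D$,
\begin{equation}\label{eq:n}
n(x)=\frac1{2^{6+2\epsilon}\pi^4}\int_Db_\beta(z,(z-x')^0)\,\frac{\rho_x^{2\epsilon-2}}{|z-x'|^{2+2\epsilon}}
\left|\frac{\mu_x}{\mu_x+\beta(z)}\right|^4dz .
\end{equation}
\end{theorem}

The denominators contain the realization $\beta(z)$ where single scattering would put $\beta_0$. From now on $n$ denotes the continuous function \eqref{eq:n}. It is almost surely determined by the measurements at any fixed countable dense set of points.

For the inverse problem we identify $\S^1$ with the unit circle in $\C$ and assume:
\begin{itemize}
\item[(A4)] $b(z,\theta)=\sum_\nu b_\nu(z)\theta^\nu$, summed over even $\nu$ with $|\nu|\le N$, for some even $N$.
\end{itemize}
This is the class considered in \cite{HLP}, since a homogeneous real-analytic function on $\R^2$ is a polynomial. We write $\O=\{z: b(z,\cdot)\not\equiv0\}$. In Definition \ref{def:typical} we specify, for each model $(B,\lambda)$, a set of \emph{typical} realizations which has probability one.

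\begin{theorem}\label{thm:main}
Let $(B,\lambda)$ and $(\tilde B,\tilde\lambda)$ satisfy {\rm(A1)}, {\rm(A2)} and {\rm(A4)} with the same $D$ and $\epsilon$. If $\epsilon$ is an integer, assume that both satisfy {\rm(A3)}. Let $U\subset\{x\in\R^3_+:x'\notin\overline D\}$ be open and non-empty. For any typical realizations of the two models, the following are equivalent:
\begin{itemize}
\item[(i)] $n=\tilde n$ in $U$;
\item[(ii)] $b_\beta=\tilde b_{\tilde\beta}$ on $\R^2\times\S^1$, and $\tilde\beta(z)\in\{\beta(z),\overline{\beta(z)}\}$ for all $z\in\O$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{thm:main} the following hold.
\begin{itemize}
\item[(i)] If $B(t)=a-it$, then $n|_U$ almost surely determines $b$, and it determines $|\lambda|$ in $\O$. In the model \eqref{eq:quad} all entries of the matrix are recovered.
\item[(ii)] If $B(t)=ie^t$, then $n|_U$ almost surely determines $b$, and it determines $\lambda$ in $\O$.
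\item[(iii)] If $b\not\equiv0$, then $n|_U$ is not almost surely equal to a deterministic function.
\end{itemize}
\end{corollary}

\section{Properties of the random field}\label{sec:field}

\subsection{Smoothness of the realizations}

Fix $0<\alpha<\min(\epsilon,1)$. For $M\ge1$ let $\Pi_M$ be the Fourier projection onto $\{|\xi|\le M\}$, and put
\[
\lambda_M=\lambda_0+\A\Pi_MW .
\]
The noises $\Pi_MW$ and $(1-\Pi_M)W$ are independent. We write $\E_M$ for the conditional expectation given $\Pi_MW$.

\begin{lemma}\label{lem:reg}
For each $j\ge0$ the random variables
\[
\norm\lambda_{C^\alpha},\qquad\norm{\lambda_M}_{C^\alpha},\qquad M^\alpha\norm{\lambda-\lambda_M}_\infty,\qquad M^{-j}\norm{\lambda_M}_{C^j}
\]
have Gaussian tails, uniformly in $M$. Moreover, $\lambda\in C^r$ almost surely for all $r<\epsilon$.
\end{lemma}

\begin{proof}
For a symmetric set $F\subset\R^2$ and a multi-index $\iota$, the variance of $\p^\iota\A1_F(D_z)W$ at $z$ is
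\[
(2\pi)^{-2}\int_F|\p_z^\iota(e^{iz\cdot\xi}\sigma(z,\xi))|^2d\xi\le C\int_F(1+|\xi|)^{2|\iota|-2-2\epsilon}d\xi .
\]
For the increment between $z$ and $z'$, the same bound holds with the extra factor $(|z-z'|(1+|\xi|))^{2\delta}$ in the integrand, for any $\delta\in(0,1]$. Take for $F$ the plane, the disc of radius $M$ and its complement. The claims follow from the theorems of Kolmogorov and Fernique.
\end{proof}

Below, $X$ denotes a non-negative random variable each of whose moments is bounded independently of the wave number and of the frequency cut-offs. It may change from line to line. Sums, products and conditional expectations of such variables are of the same type, and so is $e^{C\norm\lambda_\infty}$.

\subsection{Energy at high frequencies}

Fix a real radial function $0\ne\chi_0\in C_0^\infty(\R^2\setminus\{0\})$. For a polynomial $p$ put $\Delta_k^p=(p\chi_0)(D_z/k)$.

\begin{lemma}\label{lem:qv}
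Almost surely the following holds for all polynomials $p,q$, all $g,h,\varphi\in C_0^\infty(\R^2)$ and all real $\Phi,\Theta\in C^\infty(\R)$. As $k\to\infty$ through the powers of $2$,
\begin{multline}\label{eq:qv}
k^{2\epsilon}\int\varphi\,\Delta_k^p(g\Phi(\lambda))\,\overline{\Delta_k^q(h\Theta(\lambda))}\,dz\\
\to\frac1{4\pi^2}\iint\varphi g\bar h\,\Phi'(\lambda)\Theta'(\lambda)\,p\bar q\chi_0^2(\xi)\,\frac{b(z,\xi^0)}{|\xi|^{2+2\epsilon}}\,d\xi\,dz .
\end{multline}
\end{lemma}

\begin{proof}
The Gaussian field $k^\epsilon\Delta_k^p\lambda$ has mean $O(k^{-\infty})$. By the symbol calculus, its covariances with $k^\epsilon\Delta^q_k\lambda$ and with the conjugate field are bounded by $C(1+k|z-z'|)^{-3}$. Also,
\[
k^{2\epsilon}\,\E\,\Delta_k^p\lambda(z)\overline{\Delta_k^q\lambda(z)}\to\frac1{4\pi^2}\int p\bar q\chi_0^2\,b(z,\xi^0)|\xi|^{-2-2\epsilon}d\xi
\]
uniformly in $z$. By Wick's formula the variance of $k^{2\epsilon}\int\varphi\,\Delta_k^p\lambda\,\overline{\Delta_k^q\lambda}\,dz$ is $O(k^{-2})$. The Borel--Cantelli lemma gives almost sure convergence of these integrals, for all monomials $p,q$ and a countable dense set of $\varphi$. In particular $k^\epsilon\Delta_k^p\lambda$ is bounded in $L^2_{loc}$. Hence the convergence extends to all continuous compactly supported $\varphi$.

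It remains to show that, uniformly in $z$,
\begin{equation}\label{eq:para}
\Delta_k^p(g\Phi(\lambda))=g\,\Phi'(\lambda)\,\Delta_k^p\lambda+o(k^{-\epsilon}).
\end{equation}
This is a form of Bony's theorem \cite{Bo}. Choose a non-integer $r<\epsilon$ with $r'=\min(2r,r+1)>\epsilon$. For $|w|\le1$ write $\lambda(z-w)=P_z(w)+R_z(w)$, where $P_z$ is the Taylor polynomial and $|R_z(w)|\le C|w|^r$. Then
\[
(g\Phi(\lambda))(z-w)=g(z-w)\Phi(P_z(w))+g(z)\Phi'(\lambda(z))R_z(w)+O(|w|^{r'}).
\]
The convolution kernel of $\Delta_k^p$ is a rescaled Schwartz function with all moments zero. So the first term, which is smooth in $w$, and the region $|w|>1$ contribute $O(k^{-\infty})$. The second term gives $g\Phi'(\lambda)\Delta_k^p\lambda+O(k^{-\infty})$, and the last gives $O(k^{-r'})$.
\end{proof}

Let $E$ be the set of $t\in\R$ such that either $B(t)\in\{0,1\}$, or $\im B(t)=0\ne\im B'(t)$. By (A2) it is a union of discrete sets, hence countable. For $z\in\O$ the Gaussian variable $\lambda(z)$ is non-degenerate. By Fubini's theorem, almost surely $\lambda(z)\notin E$ for almost every $z\in\O$.

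\begin{definition}\label{def:typical}
A realization is \emph{typical} if it is continuous, satisfies the conclusion of Lemma \ref{lem:qv}, and has $\lambda(z)\notin E$ for almost every $z\in\O$.
\end{definition}

\section{The forward problem}\label{sec:forward}

In Sections \ref{sec:forward}--\ref{sec:convergence} we assume (A1)--(A3), fix $x$ and $y$ as in Theorem \ref{thm:data}, and take $k\ge1$. Put
\[
Z(\xi)=\sqrt{1-|\xi|^2}\in[0,1]\cup i\R_+,\qquad Z_k=Z(D_z/k).
\]
For $\re s>0$ and $\im s\ge0$, the multiplier $e^{iksZ_k}$ has the convolution kernel $-ikf(z;s)$, where
\begin{equation}\label{eq:f}
f(z;s)=\frac s{2\pi\varrho^2}\Big(1+\frac i{k\varrho}\Big)e^{ik\varrho},\qquad\varrho=(|z|^2+s^2)^{1/2}.
\end{equation}
For real $s$ this is Rayleigh's formula, and it extends by analyticity. The root $\varrho$ lies in the closed first quadrant, and $|\varrho|\ge\re s$ because $\varrho^2=(s+i|z|)(s-i|z|)$. The function $f_y=f(\cdot-y';y_3)$ is bounded in $L^2(\R^2)$ uniformly in $k$.

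Let $u_D$ be the Dirichlet Green function of the half-space, so that $\p_3u_D=-ikf_y$ on the boundary. We use the upward propagating radiation condition, cf.\ \cite{CW}: a solution is outgoing if
\[
u=u_D+e^{ikx_3Z_k}v\quad\text{with }v\in H^1(\R^2).
\]
Then $v$ is the boundary value of $u$, and \eqref{eq:bc} becomes $(Z_k+\beta)v=f_y$.

\begin{proposition}\label{prop:wp}
The operator $Z_k+\beta:H^1\to L^2$ is invertible, and $\norm{(Z_k+\beta)^{-1}}_{L^2\to L^2}\le X$. Put $v_y=(Z_k+\beta)^{-1}f_y$ and $v_y^0=(Z_k+\beta_0)^{-1}f_y$. Then
\begin{equation}\label{eq:G}
u_s(x;y,k)=ikG(k),\qquad G(k)=\langle v_x^0,(\beta-\beta_0)v_y\rangle .
\end{equation}
As a function of $\lambda\in L^\infty$, $G(k)$ is smooth, with differential
\begin{equation}\label{eq:dG}
\delta\lambda\mapsto\langle B'(\lambda)v_xv_y,\delta\lambda\rangle .
\end{equation}
\end{proposition}

\begin{proof}
We have $\re(e^{-i\vartheta}Z)\ge0$ and $\re(e^{-i\vartheta}\beta)\ge1/X$. So $e^{-i\vartheta}(Z_k+\beta)$ and its adjoint are strictly accretive, which gives the invertibility and the bound. By \eqref{eq:f},
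\[
u(x;y,k)=u_D(x;y,k)-ik\langle f_x,(Z_k+\beta)^{-1}f_y\rangle .
\]
The operator $Z_k+\beta$ is symmetric for the bilinear bracket. Now \eqref{eq:G} and \eqref{eq:dG} follow from the resolvent identity.
\end{proof}

We need two facts about constant admittances. The proof uses the classical representation by complex image sources; see, e.g., \cite{Oc}.

\begin{lemma}\label{lem:const}
Let $\beta_1\in\C$ satisfy $\re(e^{-i\vartheta}\beta_1)\ge1/R$ and $|\beta_1|\le R$, where $R\ge1$.
\begin{itemize}
\item[(i)] $(Z_k+\beta_1)^{-1}$ is the convolution with a function $\Gamma\in L^{3/2}(\R^2)$, and
\[
|\Gamma(z)|\le CR^C|z|^{-2},\qquad\norm{(Z_k+\beta_1)^{-1}f_y}_\infty\le CR^C .
\]
\item[(ii)] The functions $e^{-ik\rho_y}v_y^0$, $k\ge1$, are bounded in $C^\infty(\overline D)$, and on $\overline D$
\[
v_y^0=\frac{\mu_y\,e^{ik\rho_y}}{2\pi\rho_y(\mu_y+\beta_0)}+O(k^{-1}),\qquad f_y=(\mu_y+\beta_0)v_y^0+O(k^{-1}).
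\]
\end{itemize}
\end{lemma}

\begin{proof}
Replacing $\vartheta$ by $\max(\vartheta,\frac12R^{-2})$, we may assume that $\sin\vartheta\ge\frac14R^{-2}$ and $\re(e^{-i\vartheta}\beta_1)\ge1/(2R)$. With $s_t=ie^{-i\vartheta}t/k$ we have
\begin{equation}\label{eq:image}
(Z_k+\beta_1)^{-1}=e^{-i\vartheta}\int_0^\infty e^{-te^{-i\vartheta}\beta_1}e^{iks_tZ_k}\,dt .
\end{equation}
For $s=s_t$ in \eqref{eq:f} we have $|\varrho|^2\ge(|z|^2+t^2/k^2)\sin\vartheta$. Hence
\[
k|f(z;s_t)|\le\frac{CR^C(1+t)}{|z|^2+t^2/k^2}.
\]
Integration in $t$ gives $|\Gamma(z)|\le CR^C\min(|z|^{-2},k|z|^{-1})$.

Next, $e^{iks_tZ_k}f_y=f(\cdot-y';s)$ with $s=y_3+s_t$. Here $|\varrho|\ge y_3$, so this function is bounded by $C(1+t)$. This completes the proof of (i). Moreover,
\[
ik(\varrho-\rho_y)=-te^{-i\vartheta}\,\frac{s+y_3}{\varrho+\rho_y}.
\]
This exponent has non-positive real part, and on $\overline D$ each of its $z$-derivatives is bounded by a power of $1+t$. It equals $-te^{-i\vartheta}\mu_y+O((1+t)^C/k)$. The factor in front of the exponential in \eqref{eq:f} has derivatives with the same kind of bounds, and it equals $\mu_y/(2\pi\rho_y)+O((1+t)^C/k)$. Inserting this in \eqref{eq:image} with $\beta_1=\beta_0$ gives (ii).
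\end{proof}

The total field is close to that of geometrical optics, in which the admittance is frozen at each point. Put
\[
w_y=\frac{\mu_y\,e^{ik\rho_y}}{2\pi\rho_y(\mu_y+\beta)} .
\]

\begin{proposition}\label{prop:go}
We have $\norm{v_y}_{L^\infty(\R^2)}\le X$ and $\norm{v_y-w_y}_{L^2(D)}\le Xk^{-\alpha/12}$.
\end{proposition}

\begin{proof}
For a constant $\beta_1$ as in Lemma \ref{lem:const},
\begin{equation}\label{eq:freeze}
v_y=(Z_k+\beta_1)^{-1}f_y-\Gamma*((\beta-\beta_1)v_y).
\end{equation}
Use this first with $\beta_1=\beta_0$. Since $\beta-\beta_0$ has compact support, two applications of Young's inequality show that $v_y$ is bounded and continuous. So \eqref{eq:freeze} holds at every point. Evaluate it at $z$ with $\beta_1=\beta(z)$. As $|\beta(z')-\beta(z)|\le X\min(1,|z-z'|^\alpha)$, we obtain for $0<\delta\le1$
\begin{align*}
|v_y(z)|&\le X+X\int\frac{\min(1,|z-z'|^\alpha)}{|z-z'|^2}|v_y(z')|\,dz'\\
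&\le X+X\delta^\alpha\norm{v_y}_\infty+X\delta^{-1}\norm{v_y}_{L^2}.
\end{align*}
Choose $\delta$ so that the middle term can be absorbed. Since $\norm{v_y}_{L^2}\le X$, the first claim follows.

For the second claim put
\[
\beta^\sharp=B(\lambda_{k^{1/12}}),\qquad\varphi=\frac{\mu_y+\beta_0}{\mu_y+\beta^\sharp}.
\]
Then $\varphi-1\in C_0^\infty(D)$. By Lemma \ref{lem:reg}, $\norm{\varphi-1}_{H^3}\le Xk^{1/4}$ and $\norm{\beta-\beta^\sharp}_\infty\le Xk^{-\alpha/12}$. The inequality $|Z(\xi+\zeta)-Z(\xi)|\le C(|\zeta|^{1/2}+|\zeta|)$ gives $\norm{[Z_k,e^{i\zeta\cdot z}]}\le Ck^{-1/2}(1+|\zeta|)$ on $L^2$. Writing $\varphi-1$ as a Fourier integral, we get
\[
\norm{[Z_k,\varphi]}_{L^2\to L^2}\le Ck^{-1/2}\norm{\varphi-1}_{H^3}\le Xk^{-1/4}.
\]
Now
\[
(Z_k+\beta)(\varphi v_y^0)-f_y=[Z_k,\varphi]v_y^0+\big\{(\varphi-1)f_y+\varphi(\beta-\beta_0)v_y^0\big\}.
\]
The expression in braces vanishes outside $D$. In $D$ it equals $\varphi(\beta-\beta^\sharp)v_y^0+O(X/k)$, by Lemma \ref{lem:const}(ii). Proposition \ref{prop:wp} yields $\norm{v_y-\varphi v_y^0}_{L^2}\le Xk^{-\alpha/12}$. Finally, $\varphi v_y^0-w_y=O(Xk^{-\alpha/12})$ in $D$, again by Lemma \ref{lem:const}(ii).
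\end{proof}

\section{Analysis of the multiple scattering}\label{sec:multiple}

Fix $\chi\in C_0^\infty(D)$ equal to one on the supports of $\lambda_0$ and of all $\sigma(\cdot,\xi)$. The convex sets $[x',y']$ and $\overline D$ are disjoint. Hence there are a unit vector $e$ and $\kappa>0$ with
\begin{equation}\label{eq:e}
e\cdot\nabla\rho_x\ge2\kappa\quad\text{and}\quad e\cdot\nabla\rho_y\ge2\kappa\qquad\text{on }\overline D .
\end{equation}
In particular $\nabla\phi\ne0$ there. We use the standard expansion of a pseudodifferential operator on an oscillating function \cite[Ch.~VIII]{Ta}, in the following form. There is an integer $N_0\ge1$ such that, for smooth $a$ supported in ${\rm supp}\,\chi$,
\begin{equation}\label{eq:wkb}
\norm{k^{1+\epsilon}\A^*(ae^{ik\phi})-S\,ae^{ik\phi}}_{L^2}\le Ck^{-1}\norm a_{C^{N_0}} .
\end{equation}
Here $S(z)\in\C^L$ is the principal symbol of $\A^*$ at $(z,\nabla\phi(z))$, so that
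\[
|S|^2=b(z,(\nabla\phi)^0)\,|\nabla\phi|^{-2-2\epsilon}.
\]

We work on a frequency band $K\le k\le2K$, with the parameters
\[
\gamma=\min\Big(\frac1{12},\frac1{2N_0}\Big),\quad c=\alpha\gamma,\quad\eta=\frac c{2+2\epsilon},\quad\Lambda=K^\gamma,\quad M=K^{1-\eta}.
\]
Note that $\Lambda\le M\le K$.

\subsection{The conditional mean}

\begin{lemma}\label{lem:mean}
For every $j$ we have $|\E_MG(k)|\le XK^{-j}$.
\end{lemma}

\begin{proof}
Put $V=\beta-\beta_0$ and $\T(\lambda)=V-V(Z_k+\beta)^{-1}V$. Then
\[
G(k)=\langle\chi v_x^0,\T(\lambda)\chi v_y^0\rangle .
\]
Let $\tau_tg(z)=g(z+te)$, and let $\A_t$ have the symbol $\sigma(z+te,\xi)$. We have $\tau_t\T(\lambda)\tau_{-t}=\T(\tau_t\lambda)$ and
\[
\tau_t\lambda=\tau_t\lambda_M+\A_t\tau_t(1-\Pi_M)W .
\]
Given $\Pi_MW$, the noises $\tau_t(1-\Pi_M)W$ and $(1-\Pi_M)W$ have the same law. Therefore
\[
\T_t:=\tau_t(\E_M\T(\lambda))\tau_{-t}=\E_M\T(\lambda^t),\qquad\lambda^t:=\tau_t\lambda_M+\A_t(1-\Pi_M)W .
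\]

In $\lambda^t$ the rough noise is no longer translated. The symbols of $\p_t^j\A_t$ all have order $-1-\epsilon$. So the proof of Lemma \ref{lem:reg} shows that $M^{-j}\sup_{|t|\le1}\norm{\p_t^j\lambda^t}_\infty$ has Gaussian tails uniformly in $M$. A derivative of $\T(\lambda^t)$ is a sum of products of resolvents and derivatives of $B(\lambda^t)$. By (A2) and Proposition \ref{prop:wp},
\begin{equation}\label{eq:Tt}
\norm{\p_t^j\T_t}_{L^2\to L^2}\le XM^j
\end{equation}
at $t=0$. Since $\tau_t$ is a unitary group, the same bound holds for all $t$.

Let $\Pi^+$ be the Fourier projection onto $\{e\cdot\xi\ge\kappa k\}$. By Lemma \ref{lem:const}(ii), \eqref{eq:e} and integration by parts, $(1-\Pi^+)\chi v_y^0=O(k^{-\infty})$ in $L^2$, and likewise for $x$. It thus suffices to bound $h(0)$, where
\[
h(t)=\langle\Pi^+\chi v_x^0,\T_t\Pi^+\chi v_y^0\rangle=\langle\tau_{-t}\Pi^+\chi v_x^0,\T_0\tau_{-t}\Pi^+\chi v_y^0\rangle .
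\]
The bracket is bilinear, so the last expression shows that $h$ has spectrum in $(-\infty,-2\kappa k]$. Bohr's inequality \cite{Ho} states that $\norm h_\infty\le\frac\pi{2\omega}\norm{h'}_\infty$ for a bounded function with no spectrum in $(-\omega,\omega)$. Iterating it and using \eqref{eq:Tt}, we get
\[
|h(0)|\le X(M/k)^j\le XK^{-\eta j}
\]
for every $j$.
\end{proof}

\subsection{The fluctuation}

Define the amplitude
\[
A=\chi\,B'(\lambda_\Lambda)\,\frac{\mu_x}{2\pi\rho_x(\mu_x+B(\lambda_\Lambda))}\,\frac{\mu_y}{2\pi\rho_y(\mu_y+B(\lambda_\Lambda))},
\]
and let $A_\infty$ be the same expression with $\lambda$ in place of $\lambda_\Lambda$. The amplitude $A$ depends only on $\Pi_MW$. By Lemma \ref{lem:reg},
\begin{equation}\label{eq:A}
\norm A_{C^j}\le X\Lambda^j,\qquad\norm{A-A_\infty}_\infty\le XK^{-c}.
\end{equation}
Put $G_1(k)=\langle Ae^{ik\phi},\lambda-\lambda_M\rangle$.

\begin{proposition}\label{prop:lin}
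For $K\le k\le2K$ we have $\E|G(k)-G_1(k)|^2\le CK^{-2-2\epsilon-c}$.
\end{proposition}

\begin{proof}
We use the Gaussian Poincar\'e inequality \cite[Ch.~5]{Bog}: the variance of a function of a white noise, in the Sobolev class $W^{1,2}$ of the Gaussian measure, is at most the mean square of the $L^2$-norm of its gradient. Apply it to $H=G(k)-G_1(k)$ as a function of $(1-\Pi_M)W$, with $\Pi_MW$ fixed. By \eqref{eq:dG}, the gradient is $(1-\Pi_M)\A^*r$, where
\[
r=\chi B'(\lambda)v_xv_y-Ae^{ik\phi}.
\]
Since $\chi B'(\lambda)w_xw_y=A_\infty e^{ik\phi}$ and
\[
v_xv_y-w_xw_y=(v_x-w_x)v_y+w_x(v_y-w_y),
\]
Proposition \ref{prop:go} and \eqref{eq:A} give $\norm r_{L^2}\le XK^{-c}$. The operator $\A^*$ maps $L^2$ to $H^{1+\epsilon}$. Hence
\[
\E|H-\E_MH|^2\le CM^{-2-2\epsilon}K^{-2c}=CK^{-2-2\epsilon-c}.
\]
Finally $\E_MG_1(k)=0$, so $\E_MH$ is negligible by Lemma \ref{lem:mean}.
\end{proof}

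\section{Convergence of the measurement}\label{sec:convergence}

Denote the right-hand side of \eqref{eq:m} by $m_0$. Thus $m_0=\int|A_\infty|^2|S|^2dz$.

\begin{proposition}\label{prop:band}
There are $C,\delta>0$ such that for every interval $I\subset[K,2K]$,
\[
\E\left|\frac1K\int_I\big(k^{2\epsilon}|u_s(x;y,k)|^2-m_0\big)\,dk\right|\le CK^{-\delta}.
\]
\end{proposition}

\begin{proof}
Put $Y(k)=k^{1+\epsilon}G_1(k)$. Given $\Pi_MW$, this is the centered Gaussian variable obtained by testing the noise against
\[
h_k=k^{1+\epsilon}(1-\Pi_M)\A^*(Ae^{ik\phi}).
\]
For smooth $a$ supported in ${\rm supp}\,\chi$ we have
\[
ik\,ae^{ik\phi}=\p_e\Big(\frac a{\p_e\phi}e^{ik\phi}\Big)-e^{ik\phi}\,\p_e\Big(\frac a{\p_e\phi}\Big),
\]
and so $\norm{\Pi_M(ae^{ik\phi})}_{L^2}\le Ck^{-1}(M\norm a_\infty+\norm a_{C^1})$. Together with \eqref{eq:wkb} and \eqref{eq:A} this gives
\begin{equation}\label{eq:hk}
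\norm{h_k-SAe^{ik\phi}}_{L^2}\le XK^{-\eta}.
\end{equation}
In particular,
\begin{equation}\label{eq:Ymean}
\E_M|Y(k)|^2=\norm{h_k}_{L^2}^2=m_0+O(XK^{-\eta}).
\end{equation}

By Wick's formula, the conditional covariance of $|Y(k)|^2$ and $|Y(k')|^2$ is
\[
\Big|\int h_k\cdot\overline{h_{k'}}\,dz\Big|^2+\Big|\int h_k\cdot h_{k'}\,dz\Big|^2 .
\]
By \eqref{eq:hk}, up to errors $O(XK^{-\eta})$ these two integrals have the form $\int a\,e^{i(k\mp k')\phi}dz$, where $a$ is independent of $k$ and $k'$ and $\norm a_\infty\le X$. Since $\nabla\phi\ne0$ on $\overline D$, the coarea formula and Plancherel's theorem give
\[
\int_\R\Big|\int_Da\,e^{is\phi}dz\Big|^2ds\le C\norm a_\infty^2 .
\]
Therefore the conditional variance of $K^{-1}\int_I|Y(k)|^2dk$ has expectation at most $C(K^{-1}+K^{-2\eta})$. With \eqref{eq:Ymean}, this proves the claim with $|Y(k)|^2$ in place of $k^{2\epsilon}|u_s|^2$.

By \eqref{eq:G} we have $k^\epsilon|u_s|=k^{1+\epsilon}|G(k)|$. Proposition \ref{prop:lin} and the Cauchy--Schwarz inequality show that the replacement costs at most $CK^{-c/2}$.
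\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:data}]
Assume first (A3). Apply Proposition \ref{prop:band} with $K=2^j$ and $I=[K,sK]$, where $s\in[1,2]$ is rational. By the Borel--Cantelli lemma, almost surely
\[
2^{-j}\int_{2^j}^{s2^j}k^{2\epsilon}|u_s|^2dk\to(s-1)m_0
\]
for all such $s$. The left-hand side is increasing in $s$, so the convergence is uniform in $s\in[1,2]$. Summing over the dyadic bands gives $m(x,y)=m_0$.

For a general passive $B$, apply this to $B+1/l$ for all $l$. Since $|\mu_x+\beta+1/l|\ge\mu_x$, and likewise for $y$, dominated convergence gives \eqref{eq:m}. Formula \eqref{eq:n} follows because $\nabla\phi=2(z-x')/\rho_x$ when $x=y$.
\end{proof}

\section{Recoverability}\label{sec:recover}

We now assume the hypotheses of Theorem \ref{thm:main} and fix an even $N$ for which both models satisfy (A4). We first extract a sequence of distributions from $n$. We then read off the unknowns from their roughness.

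Write $r=|z-x'|$, $\tau=x_3/r$ and $\mu=\tau(1+\tau^2)^{-1/2}$. Up to its constant factor, \eqref{eq:n} reads
\begin{equation}\label{eq:nPsi}
\int_Db(z,(z-x')^0)\,r^{-4}\,\Psi(\tau,\lambda(z))\,dz,
\end{equation}
where
\[
\Psi(\tau,t)=\frac{(1+\tau^2)^{\epsilon-1}\mu^4\,|B'(t)|^2}{(\mu+B(t))^2(\mu+\overline{B(t)})^2}.
\]
We expand
\begin{equation}\label{eq:Psi}
\Psi(\tau,t)=\sum_{j\ge0}\psi_j(t)\,\tau^{d_j}
\end{equation}
in one of two ways.
\begin{itemize}
\item If $\epsilon$ is an integer, then $B$ has no zeros by (A3). We expand for small $\tau$, with $d_j=j$.
\item Otherwise we expand for large $\tau$, with $d_j=2\epsilon-2-2j$. This is possible since $|1+B|\ge1$.
\end{itemize}
In both cases the $\psi_j$ are real and smooth. For $t$ in a compact set, the series and its $t$-derivative converge uniformly in the stated range of $\tau$. For $j\ge N$ the number
\[
s_j=\tfrac12(4+d_j-N)
\]
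is not a non-positive integer. Hence the rising factorials $(s_j)_p=s_j(s_j+1)\cdots(s_j+p-1)$ do not vanish. Identify $\R^2$ with $\C$, let $\p$ and $\bar\p$ be the Cauchy--Riemann operators, and define
\[
\P_j=\sum_\nu\gamma_{j\nu}\,\p^{\frac{N-\nu}2}\bar\p^{\frac{N+\nu}2}\big(b_\nu\psi_j(\lambda)\big),\qquad
\gamma_{j\nu}=\frac1{(s_j)_{\frac{N-\nu}2}(s_j)_{\frac{N+\nu}2}} .
\]
These are compactly supported distributions.

\begin{lemma}\label{lem:P}
If $n=\tilde n$ in $U$, then $\P_j=\tilde\P_j$ for all $j\ge N$.
\end{lemma}

\begin{proof}
By (A4), $n$ and $\tilde n$ are real-analytic on the connected set $\{x'\notin\overline D,\ x_3>0\}$. So they agree on that set. Insert \eqref{eq:Psi} into \eqref{eq:nPsi} and compare the coefficients of $x_3^{d_j}$. We find that
\[
I_j(x')=\int_Db(z,(z-x')^0)\,\psi_j(\lambda(z))\,r^{-2s_j-N}dz
\]
is the same for both models, for all $x'\notin\overline D$. For $p+q=N$ we have
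\[
\p_z^p\bar\p_z^q\,r^{-2s}=(s)_p(s)_q\,r^{-2s-N}\Big(\frac{z-x'}r\Big)^{q-p}.
\]
Therefore $I_j(x')=\langle\P_j,|\cdot-x'|^{-2s_j}\rangle$.

We conclude by the uniqueness theorem for Riesz potentials \cite{Ri}, which has a short proof in the plane. For large $|x'|$,
\[
|z-x'|^{-2s_j}=|x'|^{-2s_j}\sum_{p,q\ge0}\frac{(s_j)_p(s_j)_q}{p!\,q!}\Big(\frac z{x'}\Big)^p\Big(\frac{\bar z}{\overline{x'}}\Big)^q .
\]
No coefficient vanishes. So $I_j$ determines all moments of $\P_j$, and hence $\P_j$.
\end{proof}

Put $b^{(j)}(z,\theta)=\sum_\nu\gamma_{j\nu}b_\nu(z)\theta^\nu$. This function is real, since $\gamma_{j\nu}=\gamma_{j,-\nu}\in\R$. Define
\[
\Q_{jl}(z,\theta)=b(z,\theta)\,b^{(j)}(z,\theta)\,b^{(l)}(z,\theta)\,\psi_j'(\lambda(z))\,\psi_l'(\lambda(z)).
\]

\begin{lemma}\label{lem:Q}
If the realizations are typical and $n=\tilde n$ in $U$, then $\Q_{jl}=\tilde\Q_{jl}$ for all $j,l\ge N$.
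\end{lemma}

\begin{proof}
The symbol of $\p^{(N-\nu)/2}\bar\p^{(N+\nu)/2}$ is the polynomial $(i/2)^N|\xi|^N(\xi^0)^\nu$. We apply \eqref{eq:qv} term by term. For every polynomial $p$ and test function $\varphi$, as $k\to\infty$ through the powers of $2$,
\[
k^{2\epsilon-2N}\int\varphi\,\Delta_k^p\P_j\,\overline{\Delta_k^1\P_l}\,dz\to
\frac{4^{-N}}{4\pi^2}\iint\varphi(z)\,p(\xi)\chi_0^2(\xi)\,\frac{\Q_{jl}(z,\xi^0)}{|\xi|^{2+2\epsilon-2N}}\,d\xi\,dz .
\]
By Lemma \ref{lem:P}, the left-hand side is the same for both models. The limits determine the continuous function $\Q_{jl}$, because polynomials are dense in $C({\rm supp}\,\chi_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
It is clear from \eqref{eq:n} that (ii) implies (i). Assume (i).

\emph{Step 1: the admittance.} Write
\[
\p_t\Psi(\tau,t)=(1-\mu^2)^{1-\epsilon}\mu^4\,{\mathcal R}(\mu,t),\qquad
{\mathcal R}(\mu,t)=\p_t\frac{|B'|^2}{(\mu+B)^2(\mu+\overline B)^2}.
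\]
The function ${\mathcal R}$ is rational in $\mu$, with no poles other than $-B(t)$ and $-\overline{B(t)}$. If $t\notin E$, then $-B(t)$ is indeed a pole. It has order three if $B(t)\notin\R$. It has order five if $B(t)\in\R$, because $B'(t)$ is then real and non-zero. Also $-B(t)\notin\{0,1,-1\}$, since $t\notin E$ and $\re B\ge0$.

We use the following observation. Every finite sum of powers of $\tau=\mu(1-\mu^2)^{-1/2}$ continues analytically along all paths in $\C\setminus\{0,\pm1\}$. The same is true of $(1-\mu^2)^{\epsilon-1}\mu^{-4}$. A rational function that coincides on an interval with the product of two such functions has no poles outside $\{0,\pm1\}$.

Let $z\in\O$ be a point with $t=\lambda(z)\notin E$, and put $\tilde t=\tilde\lambda(z)$. By the observation, the $t$-derivative of the series \eqref{eq:Psi} does not terminate. Fix $j\ge N$ with $\psi_j'(t)\ne0$. Let $\nu\ge0$ be the degree of the trigonometric polynomial $b(z,\cdot)$. Then $\Q_{jj}(z,\cdot)$ is non-zero and has degree $3\nu$. By Lemma \ref{lem:Q}, we have $z\in\tilde\O$ and $\tilde\psi_j'(\tilde t)\ne0$, and $\tilde b(z,\cdot)$ also has degree $\nu$. Comparing the coefficients of $\theta^{3\nu}$ in $\Q_{jl}=\tilde\Q_{jl}$ gives
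\[
b_\nu(z)^3\,\psi_j'(t)\,\psi_l'(t)=\tilde b_\nu(z)^3\,\tilde\psi_j'(\tilde t)\,\tilde\psi_l'(\tilde t),\qquad l\ge N .
\]
Thus $\psi_l'(t)=c_0\tilde\psi_l'(\tilde t)$ for all $l\ge N$, with $c_0$ independent of $l$. Consequently $\p_t\Psi(\tau,t)-c_0\p_t\tilde\Psi(\tau,\tilde t)$ is a finite sum of powers of $\tau$.

By the observation, ${\mathcal R}(\cdot,t)-c_0\tilde{\mathcal R}(\cdot,\tilde t)$ is regular at $-\beta(z)$. So $-\beta(z)$ is a pole of $\tilde{\mathcal R}(\cdot,\tilde t)$, that is,
\[
\beta(z)\in\{\tilde\beta(z),\overline{\tilde\beta(z)}\}.
\]
This holds for almost every $z\in\O$, and by continuity for all $z\in\O$. We have also seen that $\O\setminus\tilde\O$ is a null set. By symmetry, so is $\tilde\O\setminus\O$.

\emph{Step 2: the local strength.} In the open set $\O\cap\tilde\O$ we now have $\re\beta=\re\tilde\beta$ and $(\im\beta)^2=(\im\tilde\beta)^2$. Apply \eqref{eq:qv} with $g=h\in C_0^\infty(\O\cap\tilde\O)$, first with $\Phi=\Theta=\re B$ and then with $\Phi=\Theta=(\im B)^2$. It follows that the functions
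\[
b\,(\re B'(\lambda))^2\qquad\text{and}\qquad b\,(\im\beta)^2\,(\im B'(\lambda))^2
\]
are the same for both models on $(\O\cap\tilde\O)\times\S^1$.

At points where $\im\beta\ne0$, this gives $b_\beta=\tilde b_{\tilde\beta}$. At almost every point of $\O\cap\tilde\O$ where $\im\beta=0$, the realizations avoid the sets $E$ and $\tilde E$. There $\im B'(\lambda)=\im\tilde B'(\tilde\lambda)=0$, and the same conclusion holds. Almost everywhere outside $\O\cap\tilde\O$, both strengths vanish. By continuity, $b_\beta=\tilde b_{\tilde\beta}$ everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In (i) we have $b_\beta=b$ and $|\lambda|=|\im\beta|$. In (ii) we have $\lambda=\log|\beta|$ and $b=|\beta|^{-2}b_\beta$.

For (iii), suppose that $n|_U$ is deterministic, and fix $z\in\O$. Let $\lambda$ and $\tilde\lambda$ be independent copies of the field. By Theorem \ref{thm:main}, almost surely $B(\tilde\lambda(z))\in\{\beta(z),\overline{\beta(z)}\}$. But the level sets of $B$ are discrete and $\tilde\lambda(z)$ has a density, so this event has probability zero.
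\end{proof}

\begin{remark}
When {\rm(A3)} fails, Definition \ref{def:m} removes the absorption only after the frequency average has been taken. We do not know the limit for an exactly lossless boundary that carries surface waves. Such waves can be trapped and radiate back after long times, so we do not expect \eqref{eq:m} to hold there in general. Also, Theorem \ref{thm:main} is a uniqueness result based on analytic continuation, and we make no claim about its stability.
\end{remark}

\end{document}
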